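\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
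\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Reconstruction from arithmetic $\D$-modules]
{Reconstruction of a variety from its arithmetic $\D$-modules. Smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14F30, 16D90, 16S32}
\keywords{arithmetic $\D$-modules, Morita equivalence, perfection, convergent isocrystal}

\begin{abstract}
Let $X$ and $Y$ be smooth varieties over a perfect field of characteristic $p$,
not assumed to lift to characteristic zero. We prove that their categories of
modules over Berthelot's sheaf $\D^\dag_\Q$ are equivalent if and only if $X$ and
$Y$ have isomorphic perfections. Moreover, every equivalence is the inverse image
by such an isomorphism, twisted by a convergent isocrystal of rank one. For affine
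varieties, the bounded derived category of coherent modules already determines the
perfection. In that case we also compute the Picard group of the ring of global
operators and decide when two such rings are isomorphic. No continuity assumption
is made on the equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, a complete discrete valuation
ring $\V$ of characteristic zero with residue field $k$ and fraction field $K$,
and a smooth $k$-variety $X$. On a smooth formal lifting $\X$ of $X$, Berthelot
has defined the sheaf $\D^\dag_{\X,\Q}$ of \emph{arithmetic differential
operators} (see \cite{Be1}). Liftings may exist only locally, but Taylor's
formula compares them, and one obtains by gluing a $K$-linear abelian category
$\Mod(\D^\dag_X)$ attached to $X$ alone. This category does not determine $X$:
by Berthelot's Frobenius descent theorem \cite[4.2.4]{Be2}, it only depends on
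the perfection $X_\perf$. We ask whether anything else is lost, and what the
equivalences between two such categories are. For affine $X$ this is the Morita
classification of the rings $D^\dag(X)=\Gamma(\X,\D^\dag_{\X,\Q})$.

These are the arithmetic forms of classical problems. In characteristic zero,
Orlov conjectured that a smooth variety is determined by its derived category of
coherent $\D$-modules, and Arinkin proved this among abelian varieties (both
statements are recorded in \cite{Fa}). The Morita self-equivalences of the ring
of differential operators were determined by Stafford for the affine line
\cite{St}, and by Cannings and Holland for the other smooth affine curves
(\cite{CH}, see also \cite{BW}). In general, an equivalence has no reason to
respect functions or supports, as the Fourier transform shows. Such transforms
also exist $p$-adically, both at level $0$ and for operators overconvergent at
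infinity (see \cite{NH}). For $\D^\dag_\Q$, we know of no earlier converse to
Frobenius descent, even for curves.

We prove that every equivalence $\Mod(\D^\dag_Y)\to\Mod(\D^\dag_X)$ has the form
\[
\MM\longmapsto \LL\otimes f^*\MM
\]
for a unique $k$-isomorphism $f:X_\perf\to Y_\perf$ and a convergent isocrystal
$\LL$ of rank one on $X$ (Theorem \ref{global}). For affine varieties the same
holds for coherent modules, and every derived equivalence is exact up to a shift.
This gives the arithmetic analogue of Orlov's conjecture for affine varieties of
any dimension (Corollary \ref{orlov}). When $X$ is not affine we use all sheaves
of modules, and we claim nothing about the subcategory of coherent ones.

The article is organized as follows.

In the first part, we reduce derived equivalences between the rings $D^\dag(X)$
to invertible bimodules. We then show that such a bimodule, although given purely
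algebraically, is compatible with the $p$-adic topologies (see \ref{cont}). The
proof adapts Johnson's gliding hump argument \cite{Jo}.

In the second part, we attach an isomorphism of perfections to an invertible
bimodule. Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK} study
maps of Weyl algebras through the centre modulo $p$, and the centre modulo $p^n$
of a ring of differential operators is computed in \cite{SV}. Our equivalences
need not preserve any integral structure, so they cannot be reduced modulo $p$.
We replace the centre by the algebra of asymptotically central sequences, a
notion borrowed from operator algebras (see \cite{McD}). We recover
$\OO(X_\perf)$ from this algebra by a variant of Fontaine's tilting construction
(see \ref{tilt}).

In the third part, we prove that a bimodule which induces the identity of
$X_\perf$ comes from a convergent isocrystal of rank one. The tool is a Taylor
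projector, of the kind used for Cartier descent \cite[5.1]{Ka} and for
Kashiwara's theorem. It follows that the Picard group of $D^\dag(X)$ is
$\Pic^\conv(X)\rtimes\Aut_k(X_\perf)$.

In the fourth part, $X$ is arbitrary. In the spirit of Gabriel \cite{Ga}, we read
the closed subsets of $X$ on the category, and we then glue the local results.

Finally, as an application, we give a necessary and sufficient condition,
expressed in characteristic $p$, for $D^\dag(X)$ and $D^\dag(Y)$ to be isomorphic
(Theorem \ref{isom}). It shows that this ring determines a smooth affine curve,
but not always a smooth affine surface.

\section*{Notations}

We denote by $\pi$ a uniformizer of $\V$. A \emph{variety} is a connected,
smooth, separated $k$-scheme of finite type and of dimension $\geq1$. If $X$ is a
variety, $X^{(s)}$ is the variety with the same underlying space and structure
sheaf $\OO_X^{p^s}$, and $F^s:X\to X^{(s)}$ is the relative Frobenius morphism.
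We write $\Pic^\conv(X)$ for the group of classes of convergent isocrystals of
rank one on $X/K$. No Frobenius structure is required.

Except in Section \ref{sec-global}, all varieties are affine. We choose a smooth
formal lifting $\X=\Spf R$ of $X$ and put $\bar R=R/\pi R$, $R_K=R[1/p]$ and
\[
A_m^\circ=\Gamma(\X,\widehat\D^{(m)}_\X),\qquad A_m=A_m^\circ[1/p],\qquad
A=D^\dag(X)=\bigcup_m A_m .
\]
The norm on $A_m$ with unit ball $A_m^\circ$ is $\|\cdot\|_m$. It induces on
$R_K$ the multiplicative norm $\|\cdot\|$ with unit ball $R$. For a second
variety $Y$ we use the letters $\Y$, $S$, $B$ in place of $\X$, $R$, $A$.
Sections over an open subset $U$ are written $R(U)$, $A_m(U)$, $A(U)$. We shall
use the following results of Berthelot.

\begin{itemize}
\item[(N1)] The Banach algebra $A_m$ is left and right noetherian, and the
submodules of its finitely generated modules are closed. The ring $A$ is left and
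right coherent. Theorems A and B hold: in particular, global sections identify
coherent modules over $\OO_{\X,\Q}$, $\widehat\D^{(m)}_{\X,\Q}$,
$\D^\dag_{\X,\Q}$ with finitely presented modules over $R_K$, $A_m$, $A$
(see \cite[\S3]{Be1}). The rings $A$ and $A_m^\circ/\pi$ have finite homological
dimension (see \cite[\S4.4]{Be2}). Hence
$D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\X,\Q})$ is the category
$D_{\mathrm{parf}}(A)$ of perfect complexes of $A$-modules.

\item[(N2)] Convergent isocrystals on $X$ are the same as
$\D^\dag_{\X,\Q}$-modules which are coherent over $\OO_{\X,\Q}$. They are locally
projective over $\OO_{\X,\Q}$ and coherent over $\D^\dag_{\X,\Q}$. For every $m$
they have an $\OO_\X$-coherent lattice stable under $\widehat\D^{(m)}_\X$
(see \cite[3.1.2, 3.1.4]{Be0} and \cite[4.1.4]{Be1}).
\end{itemize}

A \emph{chart} is a non-empty principal open subset $U$ of $\X$, together with
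$x_1,\dots,x_d\in R$ which are \'etale coordinates on $U$. For
$\nu\in\mathbb N^d$ put $\partial^{[\nu]}=\partial^\nu/\nu!$ and
$q^{(m)}_\nu=\prod_i\lfloor\nu_i/p^m\rfloor!$. Then $A_m(U)$ consists of the
series $a=\sum a_\nu\partial^{[\nu]}$ with $a_\nu\in R(U)_K$ and
$a_\nu/q^{(m)}_\nu\to0$, and
\begin{equation}
\|a\|_m=\max_\nu\|a_\nu/q^{(m)}_\nu\|,\qquad
a_\nu=\sum_{\mu\leq\nu}\binom\nu\mu(-x)^{\nu-\mu}\,a(x^\mu).
\tag{N3}
\end{equation}
Since $X$ is integral, $A_m\to A_m(U)$ is an isometry. By (N3), $A$ acts
faithfully on $R_K$, and the commutant of $R$ in $A$ is $R_K$. The subalgebra
generated by $R_K$ and the derivations of $R$ is dense in every $A_m$.

\section*{Convention}

Modules are left modules unless otherwise stated. Functors and ring homomorphisms
between the rings $D^\dag$ are $K$-linear, and $K$ acts centrally on bimodules.
An $(A,B)$-bimodule $P$ is \emph{invertible} if $P\otimes_B-$ is an equivalence.
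This means that $P$ is a finitely generated projective generator as a right
$B$-module and that $A=\End_B(P)$. Every equivalence between the categories of
modules, or of finitely presented modules, comes from such a bimodule.

A sequence in $B^N$ is \emph{bounded}, or \emph{tends to $0$}, if it has this
property in $B_m^N$ for some $m$. These notions pass to direct summands of $B^N$,
and they are preserved by $B$-linear maps between finitely generated projective
right $B$-modules.

\section{Continuity of the equivalences between rings of arithmetic differential
operators}

We show here that an abstract equivalence, derived or not, gives a bimodule on
which the operators act continuously. This will allow us to take limits in the
next two sections.

\subsection{Simplicity and torsion modules}

\begin{lemm}\label{simple}
The rings $A_m$ and $A$ are simple.
\end{lemm}

\begin{proof}
It suffices to treat $A_m$. We follow the usual proof for the Weyl algebra, and
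we drop the index $m$ from $q_\nu^{(m)}$. Let $U$ be a chart and let $J\neq0$ be
a two-sided ideal of $A_m(U)$. Choose $a=\sum c_\nu q_\nu\partial^{[\nu]}\in J$
of norm $1$, and choose $\mu$ with $|\mu|$ maximal such that
$c_\mu\notin\pi R(U)$. Put $\tau_i(b)=bx_i-x_ib$. Then $J$ contains
\[
a'=\frac{\tau^\mu(a)}{q_\mu}
=\sum_{\nu\geq\mu}c_\nu\,\frac{q_\nu}{q_\mu q_{\nu-\mu}}\;
q_{\nu-\mu}\partial^{[\nu-\mu]} .
\]
The fractions are integers, so $a'\equiv c_\mu$ modulo $\pi A_m^\circ(U)$. The
operator $\ad(\partial)^\lambda/\lambda!$ applies $\partial^{[\lambda]}$ to the
coefficients. Hence $J$ contains, for every $\lambda$, an element congruent to
$\partial^{[\lambda]}(c_\mu)$. The reductions of these functions have no common
zero, because $c_\mu\bmod\pi$ vanishes to finite order at each geometric point.
So $J$ meets $1+\pi A_m^\circ(U)$, which consists of units.

Now let $I\neq0$ be a two-sided ideal of $A_m$ and let $U=D(g)$ be a chart. The
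left ideal $J=A_m(U)I$ is non-zero, closed, and stable under right multiplication
by $A_m$. The chain $J\subset Jg^{-1}\subset Jg^{-2}\subset\cdots$ is stationary,
so $Jg^{-1}=J$. As $A_m$ and $g^{-1}$ generate a dense subring of $A_m(U)$, the
ideal $J$ is two-sided, and therefore $J=A_m(U)$. The coherent sheaf attached to
$A_m/I$ thus vanishes, and $I=A_m$ by (N1).
\end{proof}

An $A_m$-module is \emph{torsion} if each of its elements is killed by a regular
element of $A_m$. By Goldie's theorem the regular elements satisfy both Ore
conditions. So every finite subset of a torsion module is killed by a single
regular element.

\begin{lemm}\label{dicho}
Let $M$ be a finitely presented $A$-module which is not a generator of the
category of $A$-modules. Then, for every finite subset $\Sigma$ of $M$ and every
large $m$, the $A_m$-module $A_m\Sigma$ is torsion.
\end{lemm}

\begin{proof}
The images of all the $A$-linear maps $M\to A$ span a two-sided ideal. It is
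proper because $M$ is not a generator. By \ref{simple}, $\Hom_A(M,A)=0$.

Write $M=A\otimes_{A_{m_0}}M_{m_0}$ with $M_{m_0}$ finitely generated, and put
$M_m=A_m\otimes_{A_{m_0}}M_{m_0}$. If $M_m$ were not torsion, it would have a
non-zero map to the simple artinian ring of fractions of $A_m$. Clearing
denominators on the right would give a non-zero map $M_m\to A_m$, and then a
non-zero map $M\to A$. So all the $M_m$ are torsion. For large $m$, the set
$\Sigma$ lies in the image of $M_m$.
\end{proof}

\subsection{Reduction of derived equivalences to Morita equivalences}

\begin{prop}\label{derived}
Let $\Phi:D_{\mathrm{parf}}(B)\to D_{\mathrm{parf}}(A)$ be an equivalence of
triangulated categories. After a shift of $\Phi$, the object $P=\Phi(B)$ is an
invertible $(A,B)$-bimodule, and $H^i\circ\Phi\simeq P\otimes_BH^i(-)$ for all
$i$.
\end{prop}

\begin{proof}
Put $T=\Phi(B)$, and shift so that its highest non-zero cohomology is $P=H^0(T)$.
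This is an $(A,B)$-bimodule, finitely presented over $A$. We have
$P=\Hom(A,T)=\Hom(\Phi^{-1}A,B)$. Since $B$ is coherent, $P$ is generated by a
finite set $\Sigma$ as a right $B$-module. An element of $A$ which kills $\Sigma$
kills $P$, so it is zero by \ref{simple}. By \ref{dicho}, $P$ is a generator over
$A$.

Choose a surjection $P^n\to A$. The composite $T^n\to P^n\to A$ is surjective on
$H^0$, so it has a section, and $A$ is a direct summand of $T^n$. For $i\neq0$ we
have $\Hom(T,T[i])=0$, hence
\[
\Hom(A,T[i])=0\quad\text{and}\quad\Hom(T,A[i])=0 .
\]
The first equality gives $T\simeq P$. Since $P$ is then perfect, the second shows
that $P$ is projective over $A$. Thus $P$ is a finitely generated projective
generator with $\End_A(P)=B^{\mathrm{op}}$, that is, an invertible bimodule.
Finally, $\Phi^{-1}A$ is a direct summand of $B^n$ whose dual is $P$. Therefore
$H^i(\Phi M)=\Hom(\Phi^{-1}A,M[i])=P\otimes_BH^i(M)$.
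\end{proof}

\subsection{Proof of the continuity}

The next lemma is modelled on \cite{Jo}. Torsion replaces the use made there of
the density theorem.

\begin{lemm}\label{hump}
Let $M$ be a torsion $A_m$-module, endowed with a norm of $K$-vector space for
which each element of $A_m$ acts continuously. Then, for every $v\in M$, the map
$A_m\to M$, $a\mapsto av$, is continuous.
\end{lemm}

\begin{proof}
The vectors $v$ with this property form a submodule $M_c$. Suppose that
$M_c\neq M$. By \ref{simple}, $M/M_c$ is a faithful module.

We construct $a_n,b_n\in A_m$ and $v_n\in M$ by induction on $n\geq1$. Choose
$a_n\neq0$ which kills $v_1,\dots,v_{n-1}$. Choose $v_n$ such that
$\|v_n\|\leq1$ and $a_nv_n\notin M_c$. The map $b\mapsto ba_nv_n$ is unbounded on
every neighbourhood of $0$, so we can choose $b_n$ with
\[
\|b_na_n\|_m\leq|\pi|^n,\qquad
\|b_na_nv_n\|>\max\Bigl(n,\ \Bigl\|\sum_{j<n}b_ja_jv_n\Bigr\|\Bigr).
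\]
Put $b=\sum_jb_ja_j\in A_m$. The annihilator of $v_n$ is a left ideal, so it is
closed, and it contains $\sum_{j>n}b_ja_j$. It follows that $\|bv_n\|>n$ for all
$n$. This contradicts the continuity of $b$.
\end{proof}

\begin{theo}\label{cont}
Let $P$ be an invertible $(A,B)$-bimodule. Write $P=eB^N$ with $e$ an idempotent
matrix, and let $\varphi:A\to eM_N(B)e$ be the left action. For every $m$ there
is an $m'$ such that $\varphi$ maps $A_m$ continuously into $M_N(B_{m'})$.
\end{theo}

\begin{proof}
The $B$-module $S_K$ is finitely presented by (N2). It is not a generator: since
$\dim Y\geq1$, the ring $B$ is not finitely generated as an $S_K$-module. Hence
the $A$-module $E=P\otimes_BS_K=eS_K^N$ is finitely presented and is not a
generator. Every element of $M_N(B)$ acts continuously on $S_K^N$. Apply
\ref{dicho} and \ref{hump} to $A_mv\subset E$. We find that, for every $v\in E$,
the map $a\mapsto\varphi(a)v$ is continuous on $A_m$ for large $m$, and therefore
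for all $m$. As $\varphi(a)=\varphi(a)e$, this holds for every $v\in S_K^N$.

Fix $m$. Since $M_N(B)$ acts faithfully on $S_K^N$, it follows that
\[
G_{m'}=\{(a,b)\in A_m\times M_N(B_{m'})\ :\ \varphi(a)=b\}
\]
is closed, hence is a Banach space. The projections $G_{m'}\to A_m$ are
continuous and injective, and their images cover $A_m$. By Baire's theorem one of
the images is not meagre. By the open mapping theorem, the corresponding
projection is a topological isomorphism.
\end{proof}

\section{Isomorphism of perfections associated with an invertible bimodule}

\subsection{Asymptotically central sequences}

\begin{lemm}\label{central}
For $r\in R$ and $n\geq1$, the element $r^{p^{m+n}}$ is central in
$A_m^\circ/p^n$.
\end{lemm}

\begin{proof}
Let $\lambda$ and $\rho$ be the left and right multiplications by $r$ on
$A_m^\circ$, and put $N=p^{m+1}$. Operators of finite order are linear forms on
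the $m$-PD-envelope of the diagonal, and $\rho-\lambda$ is the transpose of
multiplication by $1\otimes r-r\otimes1$. The $N$-th power of this element is
divisible by $p!$ (see \cite[1.3.5]{Be1}). Hence
$\rho^N-\lambda^N\equiv(\rho-\lambda)^N\equiv0$ modulo $p$. Since $\lambda$ and
$\rho$ commute, we get $\rho^{Np^{n-1}}\equiv\lambda^{Np^{n-1}}$ modulo $p^n$.
\end{proof}

The following lemma is where the passage to the limit on the level is essential.

\begin{lemm}\label{compact}
Let $(w_n)$ be a bounded sequence in $A$ such that $[w_n,r]\to0$ for every
$r\in R$. Then $w_n-w_n(1)\to0$.
\end{lemm}

\begin{proof}
Put $a_n=w_n-w_n(1)$, and choose $m$ and $C$ with $\|a_n\|_m\leq C$ for all $n$.
For $r\in R$ we have $a_n(r)=[w_n,r](1)\to0$. On a chart, write
$a_n=\sum a_{n,\nu}\partial^{[\nu]}$. By (N3), $a_{n,\nu}\to0$ for each $\nu$,
and
\[
\|a_{n,\nu}/q_\nu^{(m+1)}\|\leq C\,|q_\nu^{(m)}/q_\nu^{(m+1)}| .
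\]
The right-hand side does not depend on $n$ and tends to $0$ as $|\nu|\to\infty$.
Thus $\|a_n\|_{m+1}\to0$.
\end{proof}

\begin{defi}
Let $Z(X)$ be the $K$-algebra of bounded sequences $(r_n)$ in $R_K$ such that
$[r_n,a]\to0$ for every $a\in A$, taken modulo the sequences which tend to $0$.
It has the power-multiplicative norm $\|(r_n)\|=\limsup\|r_n\|$ and the shift
$\sigma(r_n)=(r_{n+1})$. We put
\[
Z(X)^\flat=\{z\in Z(X)\ :\ \|z\|\leq1,\ \sigma(z)=z^p\}.
\]
Let $u\in\bar R_\perf$. Choose $j$ such that $u^{p^j}\in\bar R$, and a lifting
$r\in R$ of $u^{p^j}$. By \ref{central}, the sequence $(r^{p^{n-j}})_{n\geq j}$
defines an element $[u]$ of $Z(X)^\flat$. It does not depend on the choices,
because
\begin{equation}\label{congr}
r\equiv r'\bmod\pi\quad\Longrightarrow\quad
r^{p^h}\equiv r'^{\,p^h}\bmod\pi^{h+1}.
\end{equation}
\end{defi}

\begin{lemm}\label{tilt}
The map $u\mapsto[u]$ is a multiplicative bijection from $\bar R_\perf$ onto
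$Z(X)^\flat$. Moreover, $[u+u']$ is the only element of $Z(X)^\flat$ at distance
$<1$ from $[u]+[u']$.
\end{lemm}

\begin{proof}
For large $n$, the $n$-th term of $[u]$ reduces to $u^{p^n}$. So
$\|[u]-[u']\|=1$ if $u\neq u'$, and $\|[u+u']-[u]-[u']\|<1$. Multiplicativity is
clear, and it remains to prove surjectivity.

Let $z=(r_n)\in Z(X)^\flat$. As the valuation is discrete, there is a $j$ such
that $r_n\in R$ and $r_{n+1}\equiv r_n^p\bmod\pi$ for $n\geq j$. Fix $h$. Then
$r_{n+h}-r_n^{p^h}\to0$ as $n\to\infty$, and
$r_n^{p^h}\equiv r_j^{p^{n+h-j}}\bmod\pi^{h+1}$ by \eqref{congr}. Since $h$ is
arbitrary, $z=[\bar r_j^{\,1/p^j}]$.
\end{proof}

\subsection{Construction of $f_P$}

\begin{prop}\label{zeta}
Let $P$ be an invertible $(A,B)$-bimodule. For every $(r_n)\in Z(X)$ there is a
unique $(s_n)\in Z(Y)$ such that
\begin{equation}\label{inter}
r_nv-vs_n\longrightarrow0\qquad\text{for every }v\in P .
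\end{equation}
The resulting map $\zeta_P:Z(X)\to Z(Y)$ is an isometric isomorphism of algebras.
It commutes with $\sigma$ and fixes the sequences of scalars. For composable
invertible bimodules, $\zeta_{P\otimes Q}=\zeta_Q\circ\zeta_P$.
\end{prop}

\begin{proof}
Since $P$ is a generator, there are finitely many $v_i\in P$ and
$\lambda_i\in\Hom_B(P,B)$ with $\sum\lambda_i(v_i)=1$. If $v_is_n\to0$ for all
$i$, then $s_n=\sum\lambda_i(v_is_n)\to0$. This proves uniqueness.

For existence, put $w_n=\sum_i\lambda_i(r_nv_i)\in B$. By \ref{cont}, there are
$m$ and $C$, independent of the sequence $(r_n)$, such that
$\|w_n\|_m\leq C\|r_n\|$. Let $v\in P$. The $B$-linear endomorphism
$v'\mapsto v\lambda_i(v')$ of $P$ is the action of some $a_i\in A$. We have
$v=\sum a_iv_i$ and $vw_n=\sum a_ir_nv_i$. By \ref{cont} again,
\[
r_nv-vw_n=\sum_i[r_n,a_i]\,v_i\longrightarrow0 .
\]
For $b\in B$, apply this to $v=v_ib$. We obtain
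\[
w_nb-bw_n=\sum_i\lambda_i(r_nv_ib-v_ibw_n)\longrightarrow0 .
\]
Put $s_n=w_n(1)$. By \ref{compact}, $w_n-s_n\to0$. Hence $(s_n)$ belongs to
$Z(Y)$ and satisfies \eqref{inter}. Moreover $\|s_n\|\leq C\|r_n\|$.

By \eqref{inter}, $\zeta_P$ is linear, commutes with $\sigma$ and fixes the
sequences of scalars. It is multiplicative because
\[
r_nr'_nv-vs_ns'_n=r_n(r'_nv-vs'_n)+(r_nv-vs_n)s'_n\longrightarrow0 .
\]
Applying $\|\zeta_P(z)\|\leq C\|z\|$ to the powers of $z$ gives
$\|\zeta_P(z)\|\leq\|z\|$. If $\zeta_Q(s_n)=(t_n)$, then for $v\in P$ and
$v'\in Q$,
\[
r_nv\otimes v'-v\otimes v't_n=(r_nv-vs_n)\otimes v'+v\otimes(s_nv'-v't_n).
\]
Both terms tend to $0$, the first one by \ref{cont} for $Q$. This proves the
composition formula. Taking $Q=P^{-1}$ shows that $\zeta_P$ is bijective and
isometric.
\end{proof}

\begin{coro}\label{fP}
There is a unique $k$-isomorphism $f_P:X_\perf\to Y_\perf$ such that
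$\zeta_P([f_P^*u])=[u]$ for all $u\in\bar S_\perf$. We have
$f_{P\otimes Q}=f_Q\circ f_P$.
\end{coro}

\begin{proof}
By \ref{zeta}, $\zeta_P$ maps $Z(X)^\flat$ onto $Z(Y)^\flat$. By \ref{tilt}, the
induced bijection $\bar R_\perf\to\bar S_\perf$ is a ring isomorphism. It is
$k$-linear because $[c]$ is a sequence of scalars for $c\in k$.
\end{proof}

\section{Description of the equivalences. Affine case}

We first recall the two known sources of equivalences. We then prove that there
are no others.

\subsection{Inverse images and twists}

\begin{para}\label{pullback}
Let $g:X\to Y$ be a universal homeomorphism of varieties. It is finite and flat,
and it lifts to a finite flat morphism $\X\to\Y$, still denoted by $g$. The
functor $g^*=\OO_\X\otimes_{\OO_\Y}-$ takes $\D^\dag_{\Y,\Q}$-modules to
$\D^\dag_{\X,\Q}$-modules. On global sections of coherent modules, it is the
tensor product by the $(A,B)$-bimodule $T_g=R\otimes_SB$.

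Frobenius descent \cite[4.2.2, 4.2.4]{Be2} says that, for any lifting of a
relative Frobenius morphism, the functor $F^{s*}$ is an equivalence and the
bimodule $T_{F^s}$ is invertible. It is well known that the same follows for $g$.
Indeed, for large $s$ there is a morphism $h:Y\to X^{(s)}$ with $h\circ g=F^s$
and $g^{(s)}\circ h=F^s$. Then $g^*h^*$ and $h^*g^{(s)*}$ are equivalences, hence
so are $h^*$ and $g^*$. The argument for $T_g$ is identical.

We have $T_g\otimes_BS_K=R_K$. For $y\in S$ and $v=r\otimes b\in T_g$, Lemma
\ref{central} gives
\[
g^*(y)^{p^n}v-vy^{p^n}=r\otimes[y^{p^n},b]\longrightarrow0 .
\]
Thus $f_{T_g}=g_\perf$.
\end{para}

\begin{para}\label{Tf}
Let $f:X_\perf\to Y_\perf$ be a $k$-isomorphism. Choose $s$ such that
$f^*(\bar S^{p^s})\subset\bar R$. This defines a universal homeomorphism
$g:X\to Y^{(s)}$. We put $T_f=T_g\otimes T_{F^s}^{-1}$. By \ref{pullback} and
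\ref{fP}, this is an invertible $(A,B)$-bimodule with $f_{T_f}=f$ and
$T_f\otimes_BS_K\simeq R_K$.
\end{para}

\begin{para}\label{twist}
Let $L$ be the module of sections of a convergent isocrystal of rank one on $X$.
The right $A$-module $T_L=L\otimes_{R_K}A$ has the left action of a tensor
product: functions act on $L$, and derivations act by the Leibniz rule. The
lattices of (N2) show that this action extends continuously to each $A_m$. We
have $T_L\otimes_AT_{L'}\simeq T_{L\otimes L'}$, so $T_L$ is invertible. Moreover
$T_L\otimes_AR_K\simeq L$, and $f_{T_L}=\id$ by \ref{central}.
\end{para}

\subsection{Isocrystal associated with a bimodule inducing the identity}

\begin{para}\label{setting}
In this subsection, $P$ is an invertible $(A,A)$-bimodule with $f_P=\id$. In
other words,
\begin{equation}\label{diag}
r^{p^n}v-vr^{p^n}\longrightarrow0\qquad(r\in R,\ v\in P).
\end{equation}
Write $P=eA^N$, and let $e_1,\dots,e_N$ be the columns of $e$. Let
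$\PP=P\otimes_A\D^\dag_{\X,\Q}$. It is a sheaf of right modules on which $A$ acts
from the left. Let $\LL\subset\PP$ be the $\OO_{\X,\Q}$-submodule of sections $v$
such that $rv=vr$ for all $r\in R$.

Fix a chart $(U,x_1,\dots,x_d)$. Then $\PP(U)$ is the union of the Banach spaces
$P_m(U)=eA_m(U)^N$, for large $m$. By \ref{cont}, for large $m$ the noetherian
ring $\Lambda=R\widehat\otimes_\V R(U)$ acts on $P_m(U)$ by uniformly bounded
operators, through $(r\otimes r')v=rvr'$. For $r\in R$ put
$t_r=1\otimes r-r\otimes1$. The kernel $I$ of $\Lambda\to R(U)$ is generated by
finitely many of the $t_r$. We put $\tau_i=t_{x_i}$.
\end{para}

\begin{lemm}\label{nilp}
For large $m$, the elements of $I$ act on $P_m(U)$ by topologically nilpotent
operators. Moreover $\LL(U)=\bigcap_i\ker\tau_i$.
\end{lemm}

\begin{proof}
Let $r\in R$ and put $r_n=r^{p^n}$. If $v\in P_m(U)$ has coordinates
$v_j\in A_m(U)$, then $v=\sum e_jv_j$ and
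\[
r_nv-vr_n=\sum_j(r_ne_j-e_jr_n)v_j+\sum_je_j[r_n,v_j].
\]
By \eqref{diag} and \ref{central}, if $m$ is large enough, the operator norm of
$t_{r_n}$ on $P_m(U)$ tends to $0$. Replace the norm by the equivalent norm
$\sup_{\lambda\in\Lambda}\|\lambda v\|_m$, for which $\Lambda$ acts by operators
of norm $\leq1$. As $t_r^{p^n}-t_{r_n}\in p\Lambda$, the operator $t_r^{p^n}$ has
norm $\leq|p|$ for large $n$. Applying this to a finite set of generators of $I$
proves the first assertion.

The $\tau_i$ generate $I/I^2$, since the $dx_i$ form a basis of the differentials
on $U$. By Nakayama's lemma, $(1+\varepsilon)I\subset(\tau_1,\dots,\tau_d)$ for
some $\varepsilon\in I$. Since $1+\varepsilon$ acts invertibly, a vector killed
by the $\tau_i$ is killed by $I$.
\end{proof}

\begin{lemm}\label{proj}
For $v\in\PP(U)$, the series
\[
\pr(v)=\sum_\nu(-1)^{|\nu|}(\tau^\nu v)\,\partial^{[\nu]}
\]
converges, and $\pr$ is a projector of $\PP(U)$ onto $\LL(U)$. Moreover $v$ lies
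in the right $A(U)$-submodule generated by the elements $\pr(\tau^\mu v)$,
$\mu\in\mathbb N^d$.
\end{lemm}

\begin{proof}
By \ref{nilp}, there are $m$, $C$ and $\rho<1$ such that
$\|\tau^\nu v\|_m\leq C\rho^{|\nu|}$ for all $\nu$. By (N3),
$\|\partial^{[\nu]}\|_{m'}\leq|p|^{-|\nu|/p^{m'}}$. Choose $m'\geq m$ with
$\rho\,|p|^{-1/p^{m'}}<1$. Then the family
$(\tau^{\mu+\nu}v)\partial^{[\nu]}\partial^{[\mu]}$, indexed by $(\mu,\nu)$,
tends to $0$ in $P_{m'}(U)$. In the same way, all the series $\pr(\tau^\mu v)$
converge in $P_{m'}(U)$.

Let $1_i$ be the $i$-th basis vector of $\mathbb N^d$. For $w\in\PP(U)$ we have
\[
\tau_i(w\partial^{[\nu]})=(\tau_iw)\partial^{[\nu]}+w\partial^{[\nu-1_i]},
\]
the last term being zero if $\nu_i=0$. The series $\tau_i\pr(v)$ therefore
telescopes to $0$. Clearly $\pr(v)=v$ when all the $\tau_iv$ vanish. With
\ref{nilp}, this proves the first assertion. Finally,
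\[
\sum_\mu\pr(\tau^\mu v)\,\partial^{[\mu]}
=\sum_\lambda\Bigl(\sum_{\nu\leq\lambda}(-1)^{|\nu|}\binom\lambda\nu\Bigr)
(\tau^\lambda v)\,\partial^{[\lambda]}=v .
\]
The last assertion follows, since the submodules of $P_{m'}(U)$ are closed.
\end{proof}

\begin{prop}\label{kernel}
There is a convergent isocrystal $L$ of rank one on $X$ such that $P\simeq T_L$.
\end{prop}

\begin{proof}
(i) We first show that $\LL$ is coherent and that
$\LL\otimes_{\OO_{\X,\Q}}\D^\dag_{\X,\Q}\to\PP$ is an isomorphism. Lemma
\ref{proj} also applies to the bimodule $A$, for which $\LL=\OO_{\X,\Q}$, and so
to its powers $A^s$. A right $A(U)$-linear map between these modules which
commutes with the left action of $R$ commutes with the $\tau_i$ and with $\pr$.

By \ref{proj}, $\PP(U)$ is generated by finitely many
$\ell_1,\dots,\ell_s\in\LL(U)$. The corresponding surjection
$\alpha:A(U)^s\to\PP(U)$ commutes with the left action of $R$. Its kernel is
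finitely generated, being a direct summand, and it is stable under the $\tau_i$
and $\pr$. By \ref{proj}, it is generated by finitely many elements of
$R(U)_K^s$. We obtain an exact sequence
\[
A(U)^t\xrightarrow{\ \beta\ }A(U)^s\xrightarrow{\ \alpha\ }\PP(U)\to0
\]
in which $\beta$ is a matrix of functions. It remains exact on every smaller
chart $U'$. Taking the images of the projectors $\pr$, we see that
\[
R(U')_K^t\xrightarrow{\ \beta\ }R(U')_K^s\xrightarrow{\ \alpha\ }\LL(U')\to0
\]
is exact. This proves our claim. By (N1), $L=\Gamma(\X,\LL)$ is a finitely
generated $R_K$-module, and $L\otimes_{R_K}A\to P$ is bijective.

(ii) By (i), $L$ is identified with the left $A$-module
$P\otimes_AR_K=eR_K^N$. By \ref{cont} this is a Banach module over each $A_m$.
Being finitely generated over $R_K$, it carries its canonical topology. Hence, if
$L_0\subset L$ is a finitely generated $R$-lattice, $A_m^\circ L_0$ is bounded,
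so it is a finitely generated $R$-lattice stable under $A_m^\circ$. Sheafifying
its reductions modulo $\pi^n$ and passing to the limit, we get compatible actions
of the $\widehat\D^{(m)}_{\X,\Q}$ on $\LL$. By (N2), $L$ is a convergent
isocrystal, and in particular a projective $R_K$-module. The algebra
$\End_{R_K}(L)$ embeds in the commutant of $R$ in $\End_A(P)=A$, which is $R_K$.
So $L$ has rank one.

(iii) Let $\xi$ be a derivation of $R$ and let $\ell\in L$. The element
$\xi\ell-\ell\xi$ of $P$ commutes with $R$, so it lies in $L$. Under the
identification of (ii) it is the image of $\ell$ by $\xi$, because $\xi(1)=0$.
The identity
\[
\xi(\ell a)=(\xi\ell-\ell\xi)a+\ell(\xi a)
\]
shows that the bijection $T_L\to P$ commutes with the left action of derivations.
It also commutes with that of functions. By density and \ref{cont}, it is an
isomorphism of bimodules.
\end{proof}

\subsection{Classification}

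\begin{theo}\label{affine}
Let $X$ and $Y$ be affine varieties. The map $P\mapsto(f_P,\ P\otimes_BS_K)$ is a
bijection from the set of isomorphism classes of invertible
$(D^\dag(X),D^\dag(Y))$-bimodules onto
\[
\Isom_k(X_\perf,Y_\perf)\times\Pic^\conv(X).
\]
Its inverse is $(f,L)\mapsto T_L\otimes_AT_f$. In particular, the group of
classes of invertible bimodules over $D^\dag(X)$ is
\[
\Pic D^\dag(X)\simeq\Pic^\conv(X)\rtimes\Aut_k(X_\perf).
\]
\end{theo}

\begin{proof}
By \ref{Tf} and \ref{twist}, the bimodule $T_L\otimes_AT_f$ has invariants
$(f,L)$. Conversely, let $P$ be invertible and put $f=f_P$. The bimodule
$P\otimes_BT_f^{-1}$ induces the identity of $X_\perf$. By \ref{kernel} it is
isomorphic to some $T_L$, so $P\simeq T_L\otimes_AT_f$. When $X=Y$, the
homomorphism $P\mapsto f_P^{-1}$ has kernel $\Pic^\conv(X)$, and the bimodules
with $P\otimes_AR_K\simeq R_K$ form a complementary subgroup.
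\end{proof}

Together with \ref{derived} and (N1), this gives the following result.

\begin{coro}\label{orlov}
For affine varieties $X$ and $Y$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X_\perf$ and $Y_\perf$ are isomorphic over $k$;
\item[(ii)] the categories of coherent $\D^\dag_{\X,\Q}$-modules and of coherent
$\D^\dag_{\Y,\Q}$-modules are equivalent;
\item[(iii)] the triangulated categories
$D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\X,\Q})$ and
$D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\Y,\Q})$ are equivalent.
\end{enumerate}
\end{coro}

\begin{rema}
By \ref{affine}, every equivalence sends the structure sheaf to an isocrystal.
This fails at level $0$. On the affine line, $x\mapsto\partial$,
$\partial\mapsto-x$ defines an automorphism of $A_0$ which exchanges
$A_0/A_0\partial$ and $A_0/A_0x$. The sequence $(\partial^{p^n})$ is
asymptotically central in $A_0$ and is not close to a sequence of functions.
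At level $1$ it tends to $0$, in accordance with \ref{compact}.
\end{rema}

\section{Description of the equivalences. General case}\label{sec-global}

In this section the varieties are neither assumed to be affine nor to be
liftable.

\subsection{Gluing and supports}

\begin{para}\label{glue}
Let $g,g':\X\to\Y$ be morphisms of smooth formal schemes with the same reduction.
Taylor's formula gives an isomorphism between their transfer bimodules, and hence
between the two inverse image functors. These isomorphisms are transitive and
compatible with composition (see \cite[2.1.5]{Be2} and \cite[\S2.1]{Ca}).

Cover a variety $X$ by affine open subsets, and lift these, their intersections
and the inclusions. An object of $\Mod(\D^\dag_X)$ is a family of sheaves of
$\D^\dag_\Q$-modules on the liftings, with isomorphisms on the double
intersections. These must satisfy the cocycle condition, which is formulated by
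means of the Taylor isomorphisms (see \cite[2.1.6]{Be2} and \cite[\S2.5]{Ca}). We
impose no finiteness condition. The categories $\Mod(\D^\dag_U)$, for $U$ open in
$X$, form a stack. Over an open subset endowed with a lifting, it is the stack of
modules over the sheaf $\D^\dag_\Q$ of that lifting. In particular, supports,
skyscraper sheaves and extensions by zero make sense. The objects which are
locally coherent over $\OO_\Q$ are the convergent isocrystals on $X$, because the
formal and rigid gluing isomorphisms agree (see \cite[\S2.4]{Ca}). We write $\OO$
for the constant isocrystal.

The functors of \ref{pullback} and \ref{twist} glue. So a convergent isocrystal
$\LL$ of rank one defines an autoequivalence $\LL\otimes-$ of $\Mod(\D^\dag_X)$.
As in \ref{Tf}, a $k$-isomorphism $f:X_\perf\to Y_\perf$ defines an equivalence
$f^*=g^*\circ(F^{s*})^{-1}$ from $\Mod(\D^\dag_Y)$ to $\Mod(\D^\dag_X)$.
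\end{para}

\begin{lemm}\label{closed}
For a closed subset $Z$ of $X$, let $\Mod_Z\subset\Mod(\D^\dag_X)$ be the full
subcategory of objects which vanish outside $Z$. The $\Mod_Z$ are exactly the
strictly full subcategories stable under subobjects, quotients and arbitrary
products.
\end{lemm}

\begin{proof}
Restriction to an open subset is exact and commutes with products, so $\Mod_Z$
has these properties. Conversely, let $\mathcal C$ have them. It is also stable
under direct sums, since a direct sum of sheaves embeds in their product. Let
$Z_0$ be the set of closed points at which some object of $\mathcal C$ has a
non-zero stalk, and let $Z$ be its closure. The support of a non-zero local
section contains a closed point, so $\mathcal C\subset\Mod_Z$.

Let $j:U\hookrightarrow X$ be an affine open subset, endowed with a lifting, and
let $\mathcal A$ be the corresponding sheaf $\D^\dag_\Q$. Let $x\in Z_0\cap U$,
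and take $\MM\in\mathcal C$ with $\MM_x\neq0$. The skyscraper sheaf
$i_{x*}\MM_x$ is a quotient of $\MM$. The ring $\mathcal A_x$ is simple by
\ref{simple}, so it embeds in a product of copies of $\MM_x$. Hence
$i_{x*}\mathcal A_x\in\mathcal C$.

The restriction maps of $\mathcal A$ between non-empty open subsets are
injective. So the kernel of
\[
\mathcal A\longrightarrow\Bigl(\prod_{x\in Z_0\cap U}i_{x*}\mathcal A_x\Bigr)\Big|_U
\]
is the extension by zero of $\mathcal A|_{U\setminus Z}$. Let $\mathcal G_U$ be
the image of this map. Then $j_!\mathcal G_U$ is a subobject of the product, so
it lies in $\mathcal C$. For $\MM\in\Mod_Z$, every section of $\MM$ over $U$
defines a morphism $j_!\mathcal G_U\to\MM$. Thus $\MM$ is a quotient of a direct
sum of such objects, and $\MM\in\mathcal C$.
\end{proof}

\subsection{Reconstruction of the perfection}

\begin{theo}\label{global}
Let $X$ and $Y$ be varieties, and let
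$\Phi:\Mod(\D^\dag_Y)\to\Mod(\D^\dag_X)$ be an equivalence. There are a unique
$k$-isomorphism $f:X_\perf\to Y_\perf$ and a convergent isocrystal $\LL$ of rank
one on $X$, unique up to isomorphism, such that $\Phi\simeq\LL\otimes f^*(-)$. In
particular, the two categories are equivalent if and only if $X_\perf$ and
$Y_\perf$ are isomorphic over $k$.
\end{theo}

\begin{proof}
(i) By \ref{closed}, $\Phi$ induces an isomorphism between the ordered sets of
closed subsets of $Y$ and of $X$. As the two spaces are sober, it comes from a
homeomorphism $h:X\to Y$. For $U$ open in $X$, the category $\Mod(\D^\dag_U)$ is
the quotient of $\Mod(\D^\dag_X)$ by $\Mod_{X\setminus U}$. So $\Phi$ induces
equivalences $\Phi_U:\Mod(\D^\dag_{h(U)})\to\Mod(\D^\dag_U)$, which form an
equivalence of stacks over $h$.

Call a non-empty open subset $U$ \emph{good} if $U$ and $h(U)$ are affine. Let
$U_0\subset X$ and $U_1\subset Y$ be non-empty affine open subsets. Their
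complements are empty or of pure codimension one, and $h$ preserves this
property. The complement of a divisor in a smooth affine variety is affine. Hence
$U_0\cap h^{-1}(U_1)$ is good, and the good open subsets form a basis.

(ii) Let $U$ be good. Choose liftings of $U$ and $h(U)$, and identify their
spaces by $h$. Let $\mathcal A$, $\mathcal B$ be the two sheaves $\D^\dag_\Q$,
and let $A$, $B$ be their rings of sections. The Morita theorem for stacks
\cite[\S19.5]{KS} says that an equivalence between the stacks of modules over two
sheaves of rings is the tensor product by an invertible sheaf of bimodules. Such
a sheaf is locally a direct summand of a free module of finite rank on each side.
Let $\PP$ be the $(\mathcal A,\mathcal B)$-bimodule obtained in this way. Then
$\Phi_U$ and its inverse preserve coherence. By (N1), $P=\PP(U)$ is an invertible
$(A,B)$-bimodule. Corollary \ref{fP} provides an isomorphism of $k$-algebras
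\[
f_P^*:\OO(h(U))_\perf\longrightarrow\OO(U)_\perf .
\]
It does not depend on the liftings, by \ref{pullback} applied to $g=\id$.

These isomorphisms are compatible with restriction to a good open subset
$W\subset U$. Indeed, let $(s_n)=[u]$ and $(r_n)=[f_P^*u]$. Then \eqref{inter}
holds in $\PP(W)$ for every $v$ coming from $P$. Such elements generate $\PP(W)$
over $\mathcal B(W)$, and $(s_n)$ is asymptotically central in $\mathcal B(W)$ by
\ref{central}. So \eqref{inter} holds for all $v\in\PP(W)$. We thus obtain an
isomorphism of sheaves of $k$-algebras
$h^{-1}\OO_{Y_\perf}\to\OO_{X_\perf}$. This is a $k$-isomorphism
$f:X_\perf\to Y_\perf$ with underlying map $h$.

(iii) Replacing $\Phi$ by $\Phi\circ(f^*)^{-1}$, we may assume that $X=Y$ and
$f=\id$. Let $U$ be affine, and keep the notations of (ii). By \ref{kernel},
$P\simeq T_L$ for some isocrystal $L$ of rank one on $U$. This gives an
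isomorphism $\PP\simeq L\otimes\mathcal A$ of right $\mathcal A$-modules which
commutes with the left action of $A$. On a principal open subset $D(g)$, it also
commutes with the left action of $g^{-1}$. By density and \ref{cont}, it is an
isomorphism of sheaves of bimodules. Thus $\Phi$ is locally the twist by an
isocrystal of rank one.

It follows that $\LL=\Phi(\OO)$ is a convergent isocrystal of rank one on $X$.
The equivalence of stacks $\Psi=\LL^{-1}\otimes\Phi$ is locally isomorphic to the
identity, and it comes with an isomorphism $\Psi(\OO)\simeq\OO$. Locally, the
endomorphisms of the identity functor of the stack are the central sections of
$\mathcal A$. These are the horizontal functions, which are also the
endomorphisms of $\OO$. So, locally, there is exactly one isomorphism
$\Psi\simeq\id$ which induces the given one on $\OO$. These isomorphisms glue,
and $\Phi\simeq\LL\otimes-$.

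(iv) If $\Phi\simeq\LL\otimes f^*(-)$, then $\LL\simeq\Phi(\OO)$, and the
construction in (i) and (ii) returns $f$, by \ref{Tf} and \ref{twist}. This
proves uniqueness.
\end{proof}

\section{Application to the isomorphism problem}

The varieties are affine again. To decide whether $D^\dag(X)$ and $D^\dag(Y)$ are
isomorphic, it remains to find which of the bimodules of \ref{affine} are free of
rank one as right modules.

\subsection{Induced modules}

For a vector bundle $E$ on $X$, let $\widetilde E$ be a finitely generated
projective $R$-module which lifts it. It is unique up to isomorphism. We define
the right $A$-module $\Ind_X(E)=\widetilde E\otimes_RA$. For a universal
homeomorphism $g:X\to Y$, the definition of $T_g$ gives
\[
\Ind_X(E)\otimes_AT_g\simeq\Ind_Y(g_*E).
\]

\begin{lemm}\label{ind}
Let $E$ and $E'$ be non-zero vector bundles on $X$. Then
$\Ind_X(E)\simeq\Ind_X(E')$ if and only if $F^s_*E\simeq F^s_*E'$ for some $s$.
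\end{lemm}

\begin{proof}
The condition is sufficient, by the formula above and the invertibility of
$T_{F^s}$. Conversely, an isomorphism $\Ind_X(E)\simeq\Ind_X(E')$ is defined over
some $A_m$. Then $\widetilde E\otimes_RA_m^\circ$ and
$\widetilde E'\otimes_RA_m^\circ$ are two finitely generated lattices in the same
$A_m$-module. Their reductions therefore have the same class in the Grothendieck
group of finitely generated right modules over $\bar A_m=A_m^\circ/\pi$.

Put $s=m+1$. The ring $\bar R^{p^s}$ is central in $\bar A_m$ by \ref{central},
and $\bar A_m$ is noetherian of finite homological dimension. So
\[
M\longmapsto\sum_i(-1)^i\bigl[\Tor_i^{\bar A_m}(M,\bar R)\bigr]
\]
defines a homomorphism from this Grothendieck group to $K_0(X^{(s)})$. It sends
$E\otimes\bar A_m$ to $[F^s_*E]$. Hence $F^s_*E$ and $F^s_*E'$ are stably
isomorphic. Their rank is at least $p^{\dim X}>\dim X$, so they are isomorphic by
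Bass's cancellation theorem \cite[9.3]{Ba}.
\end{proof}

The ring $R$ is regular and $\pi$-adically complete, and $\pi R$ is prime. Hence
$\Pic(R_K)\simeq\Pic(R)\simeq\Pic(X)$. We denote by $\bar L\in\Pic(X)$ the class
which corresponds to $L\in\Pic^\conv(X)$. As a right module, $T_L$ is
$\Ind_X(\bar L)$.

\begin{lemm}\label{divisible}
The classes $\bar L$ form the largest $p$-divisible subgroup of $\Pic(X)$.
\end{lemm}

\begin{proof}
As schemes, the $X^{(n)}$ are isomorphic to $X$, and $F^*$ then becomes
multiplication by $p$ on $\Pic(X)$. So the subgroup in question consists of the
classes $M_0$ for which there are line bundles $M_n$ on $X^{(n)}$ with
$F^*M_{n+1}\simeq M_n$ for all $n$. By \ref{affine} applied to
$T_F^{-1}\otimes T_L$, an isocrystal of rank one on $X$ is the inverse image of
an isocrystal of rank one on $X^{(1)}$. By iteration, $\bar L$ lies in this
subgroup.

For the converse we follow Berthelot \cite{Be3}. Choose liftings $R_n$ of
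$\OO(X^{(n)})$, with $R_0=R$, and liftings $R_{n+1}\to R_n$ of Frobenius. Lift
the $M_n$ to invertible $R_n$-modules with isomorphisms
$R_n\otimes\widetilde M_{n+1}\simeq\widetilde M_n$. Fix $m$ and $N$, and put
$h=m+N$. Every element of $R_{n+h}$ maps to an element $r^{p^h}+\pi r'$ with
$r,r'\in R_n$. By \ref{central} and induction on $j\leq N$, the image of $R_{jh}$
is central in $A_m^\circ/\pi^j$. So, for $n\geq Nh$, the ring $A_m^\circ/\pi^N$
acts through the first factor on
\[
\widetilde M_0/\pi^N=(R/\pi^N)\otimes_{R_n}\widetilde M_n .
\]
These actions do not depend on $n$, and they are compatible when $m$ and $N$
vary. In the limit, they make the sheaf attached to $\widetilde M_0[1/p]$ a
$\D^\dag_{\X,\Q}$-module. It is a convergent isocrystal by (N2).
\end{proof}

\subsection{Criterion of isomorphism}

\begin{theo}\label{isom}
Let $X$ and $Y$ be affine varieties. The $K$-algebras $D^\dag(X)$ and $D^\dag(Y)$
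are isomorphic if and only if there exist an integer $s\geq0$, a universal
homeomorphism $g:X\to Y^{(s)}$ over $k$, and a line bundle $M$ in the largest
$p$-divisible subgroup of $\Pic(X)$, such that
\[
g_*M\simeq F^s_*\OO_Y
\]
as vector bundles on $Y^{(s)}$.
\end{theo}

\begin{proof}
The algebras are isomorphic if and only if some invertible $(A,B)$-bimodule $P$
is isomorphic to $B$ as a right module. By \ref{affine}, the invertible bimodules
are the $P=T_L\otimes T_g\otimes T_{F^s}^{-1}$, with $g:X\to Y^{(s)}$ a universal
homeomorphism. Such a $P$ is isomorphic to $B$ as a right module if and only if
$T_L\otimes T_g$ and $T_{F^s}$ are isomorphic as right modules, that is,
\[
\Ind_{Y^{(s)}}(g_*\bar L)\simeq\Ind_{Y^{(s)}}(F^s_*\OO_Y).
\]
By \ref{ind}, this means that $g_*\bar L\simeq F^s_*\OO_Y$ after replacing $s$ by
$s+t$ and $g$ by $F^t\circ g$ for some $t$. We conclude by \ref{divisible}.
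\end{proof}

\begin{rema}
In dimension two, $D^\dag(X)$ need not determine $X$. Suppose that $k$ contains
an element $\lambda$ which is transcendental over $\mathbb F_p$, and let
$C=\mathbb A^1\setminus\{0,1,\lambda\}$. By comparing cross-ratios, $C$ is not
$k$-isomorphic to $C^{(1)}=\mathbb A^1\setminus\{0,1,\lambda^p\}$. Put
$X=C^{(1)}\times\mathbb A^1$ and $Y=C\times\mathbb A^1$. These surfaces are not
isomorphic, since their units generate the algebras $\OO(C^{(1)})$ and $\OO(C)$.
For $g=\id\times F^2:X\to Y^{(1)}$, both $g_*\OO_X$ and $F_*\OO_Y$ are free of
rank $p^2$. Hence $D^\dag(X)\simeq D^\dag(Y)$.
\end{rema}

For curves, the ring retains the Frobenius twist which its category of modules
forgets.

\begin{coro}
Two smooth connected affine curves $X$ and $Y$ over $k$ are isomorphic if and
only if the $K$-algebras $D^\dag(X)$ and $D^\dag(Y)$ are isomorphic.
\end{coro}

\begin{proof}
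Isomorphic affine curves have isomorphic liftings, hence isomorphic rings.
Conversely, take $g$ as in \ref{isom}. Comparing ranks, we see that $g$ has
degree $p^s$. Since $k$ is perfect, $k(Y)$ is the only purely inseparable
extension of degree $p^s$ of $k(Y)^{p^s}$. So $X$ and $Y$ are both the
normalization of $Y^{(s)}$ in this field.
\end{proof}

\end{document}
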